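\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}

\title[Short proofs on Kobayashi completeness]{Kobayashi completeness in finite type and a smooth incomplete domain: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Edigarian's theorem that smoothly bounded
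pseudoconvex domains of finite D'Angelo type in $\C^N$ are Kobayashi
complete. It rests on the Gram--Schmidt process, the existence of formal
curves, and the maximum principle, and it uses no quantitative theory of
finite type. The real-analytic case follows from the maximum principle
argument alone. We also give a short proof of his complementary theorem
that a smoothly bounded domain in $\C^3$ with a plurisubharmonic defining
function can be incomplete. Our example is built from triangles of affine
discs.
\end{abstract}
\maketitle

\section{Introduction}
A bounded domain with complete Kobayashi distance is pseudoconvex, but the
converse requires conditions on the boundary. Strong pseudoconvexity is
enough, by the work of Graham \cite{Graham}. In $\C^2$ so is finite type,
by the peak functions of Bedford and Forn\ae ss \cite{BF}.

In higher dimensions the finite-type problem was settled recently by
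Edigarian \cite{E}, who also showed that smoothness of the boundary is not
enough. The purpose of this paper is to give simpler proofs of both
results. Recall that the D'Angelo type \cite{DAngelo} of a boundary point
$p$ of a smooth domain $\{r<0\}$ is
\[
 \Delta_1(p)=\sup_\gamma\frac{\ord_0 r(p+\gamma)}{\ord_0\gamma},
\]
the supremum being taken over nonzero holomorphic germs
$\gamma:(\C,0)\to(\C^N,0)$.

\begin{theorem}[Edigarian]\label{thm:finite}
Let $\Omega\subset\C^N$ be a bounded pseudoconvex domain with $C^\infty$
boundary. If $\Delta_1(p)<\infty$ for all $p\in\partial\Omega$, then the
Kobayashi distance of $\Omega$ is complete.
\end{theorem}

We keep the plan of \cite{E} and change the proofs of its three main
steps. For an analytic disc $f:\D\to\Omega$ with $\delta=-r(f(0))$, one
proves a mean estimate for $-r\circ f$, then a power estimate
\begin{equation}\label{eq:power}
 \|f'(0)\|^k\le\delta,
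\end{equation}
and then the normal estimate
\begin{equation}\label{eq:normal}
 |\partial r(f(0))f'(0)|\le C\delta\log\frac1\delta,
\end{equation}
which integrates to completeness. We estimate the mean of
$\sqrt{-r\circ f}$ instead of that of $-r\circ f$. This takes only the
computation behind the Diederich--Forn\ae ss exhaustion \cite{DF77}, in
place of the adjoint barrier of \cite{E}. To pass from \eqref{eq:power} to
\eqref{eq:normal} we complexify the diameters of the disc and use the
two-constants argument, in place of polynomial approximation and
Bernstein's inequality. For real-analytic boundaries this argument does not
need \eqref{eq:power}. We thus obtain the next result, deduced in \cite{E}
from the estimate of \cite{DF79}, without that estimate.

\begin{corollary}\label{cor:analytic}
If a bounded pseudoconvex domain in $\C^N$ has real-analytic boundary, then
its Kobayashi distance is complete.
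\end{corollary}

The main saving is in the proof of \eqref{eq:power}; for earlier work on
this estimate see Cho \cite{Cho}. The proof in \cite{E} decomposes Taylor
polynomials of $r$ into Hermitian squares, matches Gram matrices by unitary
operators, takes a limit of normalized jet maps, and applies D'Angelo's
type--multiplicity inequality to a family of ideals. Of these steps we keep
only the limit of normalized jets, and we take it to all orders at once. If
\eqref{eq:power} fails for every $k$, the limit is an infinite-dimensional
space of differential operators, dual in the sense of Macaulay
\cite{Macaulay} to an ideal of infinite codimension. A formal curve on
which this ideal vanishes lies in the boundary, so the type is infinite.
The link between infinite type and formal curves is known from
Forn\ae ss, Lee and Zhang \cite{FLZ}; we need only the trivial direction of
their theorem. The one result we quote beyond basic function theory and
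algebra is the textbook theorem on the normalization of a complete local
domain.

The second theorem shows that the hypothesis on the type cannot be dropped.

\begin{theorem}[Edigarian]\label{thm:example}
For a suitable $C^\infty$ plurisubharmonic function $\rho$ on $\C^2$, the
set
\[
 \Omega=\{(s,t,w)\in\C^3:|w|^2+\rho(s,t)<1\}
\]
is a bounded domain with $C^\infty$ boundary, and the inward normal at
$(0,0,1)\in\partial\Omega$ carries a Kobayashi-Cauchy sequence tending to
this point. Neither the Kobayashi nor the Carath\'eodory distance of
$\Omega$ is complete.
\end{theorem}

Discs with an unusually large normal derivative go back to Krantz
\cite{Krantz} and to Forn\ae ss and Lee \cite{FL}. From \cite{E} we take
three further ideas: a loop in $\C^2$ whose lift ends closer to the
boundary than it starts, a subharmonic function with a truncated
logarithmic pole, and the use of the logarithm of a polynomial to separate
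the loops. In \cite{E} the loops lie on nodal cubics, and the $n$th one has
to be separated from about $n^{1/4}\log n$ neighbours by cutoffs and a
correction of the Levi form. Our loops are triangles, and each is traversed
many times. This allows them to shrink geometrically, so that a fixed cubic
polynomial in one variable and a fixed subharmonic function serve at every
scale. Each term of $\rho$ is then a mollified maximum of two explicit
functions.

Section~\ref{sec:normal} contains the completeness criterion, the passage
from \eqref{eq:power} to \eqref{eq:normal}, and the proof of
Corollary~\ref{cor:analytic}. Section~\ref{sec:power} proves
\eqref{eq:power} and Theorem~\ref{thm:finite}.
Sections~\ref{sec:triangles}--\ref{sec:domain}, which are independent of
the earlier ones, prove Theorem~\ref{thm:example}. The sharper form of
\eqref{eq:normal} given in a remark of \cite{E} is not needed for these
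theorems, and we do not reprove it.

Throughout, $\D_R=\{|\zeta|<R\}$, $\D=\D_1$, and $\B_R$ is the ball of
radius $R$ about $0$ in $\C^2$. The Kobayashi and Carath\'eodory distances
are $k_\Omega$ and $c_\Omega$, with
$k_\D(0,\zeta)=\operatorname{arctanh}|\zeta|$. We write
$\partial r(z)X=\sum_jr_{z_j}(z)X_j$, and $L_r(z;X)$ is the Levi form. The
symbol $[\zeta^l\bar\zeta^m]g$ denotes a Taylor coefficient of $g$ at $0$.
The letter $C$ stands for varying constants, which never depend on the disc
$f$ or on the index $n$ in Sections~\ref{sec:triangles}--\ref{sec:domain}.

\section{The completeness criterion and the normal estimate}\label{sec:normal}
In this section and the next, $\Omega\Subset\C^N$ is a pseudoconvex domain
with defining function $r\in C^\infty(\C^N)$. After rescaling we may assume
that $\operatorname{diam}\Omega\le1/2$ and that $-r\le e^{-2}$ on $\Omega$.
A \emph{disc} is a holomorphic map $f:\D\to\Omega$, and we always write
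\[
 z=f(0),\qquad \phi=f-z,\qquad g=-r\circ f>0,\qquad \delta=g(0).
\]
By Cauchy's estimates, $\|f'(0)\|\le1/2$, and each derivative of $f$ and of
$g$ is bounded on $\D_{1/2}$ independently of $f$.

\subsection{The criterion}
The following is the criterion of \cite[Proposition~2.1]{E}; see also Fu
\cite{Fu}.

\begin{proposition}\label{prop:criterion}
If \eqref{eq:normal} holds for all discs, then $k_\Omega$ is complete.
\end{proposition}

\begin{proof}
Let $H=\log\log(-1/r)$. The hypothesis says that
$|\nabla(H\circ f)(0)|\le C$ for all discs. Composing with automorphisms of
$\D$, we get $|\nabla(H\circ f)(\zeta)|\le C/(1-|\zeta|^2)$, so $H\circ f$
is $C$-Lipschitz for the Poincar\'e distance. Summing along chains of discs
shows that $H$ is $C$-Lipschitz for $k_\Omega$. Since $H\to\infty$ at
$\partial\Omega$, a $k_\Omega$-Cauchy sequence stays in a compact subset of
$\Omega$. It has a convergent subsequence, and hence it converges.
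\end{proof}

\subsection{From the power estimate to the normal estimate}
Pseudoconvexity enters only through the next lemma.

\begin{lemma}\label{lem:mean}
There is $a\in(0,1/4]$ such that, for every disc,
\[
 M(t):=\frac1{2\pi}\int_0^{2\pi}\sqrt{g(te^{i\theta})}\,d\theta
 \le2\sqrt\delta,\qquad 0\le t\le a.
\]
\end{lemma}

\begin{proof}
Let $x\in\Omega$ and let $p$ be a nearest boundary point, so that
$\|x-p\|\le C|r(x)|$. A vector $X$ differs from its orthogonal projection
$Y$ onto the complex tangent space at $p$ by at most
\[
 C|\partial r(p)X|\le C\bigl(|\partial r(x)X|+|r(x)|\,\|X\|\bigr).
\]
As $L_r(p;Y)\ge0$, it follows that
\[
 L_r(x;X)\ge-C\|X\|\bigl(|\partial r(x)X|+|r(x)|\,\|X\|\bigr).
\]
Taking $x=f(\zeta)$ and $X=f'(\zeta)$ gives
$\Delta g\le C(g+|\nabla g|)$ on $\D_{1/2}$. With $y=|\nabla g|/g$ we
obtain
\[
 \Delta\sqrt g=\sqrt g\,\Bigl(\frac{\Delta g}{2g}-\frac{y^2}4\Bigr)
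 \le\sqrt g\,\Bigl(C+Cy-\frac{y^2}4\Bigr)\le C_1\sqrt g .
\]
Thus $(tM')'\le C_1tM$. Integrating twice, we find
$M(t)\le\sqrt\delta+\frac14C_1a^2\max_{[0,a]}M$ for $t\le a$. It suffices
to take $C_1a^2\le2$.
\end{proof}

\begin{proposition}\label{prop:normal}
If \eqref{eq:power} holds for some integer $k\ge1$ and all discs, then
\eqref{eq:normal} holds for all discs.
\end{proposition}

\begin{proof}
\emph{Step 1: replacing $r$ by a polynomial.}
Composing $f$ with automorphisms of $\D$, we get $\|f'\|^k\le Cg$ on
$\D_a$. By Lemma~\ref{lem:mean}, the subharmonic function $\|f'\|^{k/2}$
has integral at most $C\sqrt\delta$ over $\D_a$. Put $b=a/2$. The submean
inequality gives $\|f'\|^k\le C\delta$ on $\overline\D_b$, and therefore
$\|\phi\|^k\le C\delta$ there. If $T(v,\bar v)$ is the Taylor polynomial of
degree $k$ of $r(z+v)-r(z)$, it follows that
\begin{equation}\label{eq:T}
 |T(\phi,\bar\phi)|\le g+C\delta\qquad\text{on }\overline\D_b .
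\end{equation}

\emph{Step 2: complexifying the diameters.}
For real $\theta$ and $|\tau|\le1$ put
\[
 G_\theta(\tau)=T\Bigl(\phi(b\tau e^{i\theta}),
 \overline{\phi(b\bar\tau e^{i\theta})}\Bigr),\qquad
 \Phi(\tau)=\frac1{2\pi}\int_0^{2\pi}|G_\theta(\tau)|^{1/2}\,d\theta .
\]
The functions $G_\theta$ are holomorphic and uniformly bounded, so
$\Phi\le C$. On the segment $[-1,1]$ we have $\Phi\le C\sqrt\delta$, by
\eqref{eq:T} and Lemma~\ref{lem:mean}. The function
\[
 \omega(\tau)=\frac2\pi\Bigl|\arg\frac{1+\tau}{1-\tau}\Bigr|
 \le\frac4\pi\arctan|\tau|\le2|\tau|
\]
is harmonic on the upper and on the lower half of $\D$. It equals $0$ on
$(-1,1)$ and $1$ on $\partial\D\setminus\{\pm1\}$. On either half-disc each
$\delta^{\omega/2}|G_\theta|^{1/2}$ is subharmonic, because its logarithm
is. So $\delta^{\omega/2}\Phi$ is a bounded subharmonic function there,
with boundary values at most $C\sqrt\delta$ except at the two corners. The
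maximum principle gives $\Phi(\tau)\le C\delta^{1/2-|\tau|}$ on $\D$. In
particular,
\[
 \Phi(\tau)\le C\sqrt\delta\qquad\text{for }
 |\tau|=\lambda:=\frac1{\log(1/\delta)}\le\frac12 .
\]

\emph{Step 3: the derivative at the centre.}
We have $G_\theta(0)=0$ and
$G_\theta'(0)=2b\Ree\bigl(e^{i\theta}\partial r(z)f'(0)\bigr)$. Apply the
submean inequality to $|G_\theta(\tau)/\tau|^{1/2}$ on the circle
$|\tau|=\lambda$ and average over $\theta$:
\[
 \frac1{2\pi}\int_0^{2\pi}|G_\theta'(0)|^{1/2}\,d\theta
 \le\lambda^{-1/2}\max_{|\tau|=\lambda}\Phi\le C(\delta/\lambda)^{1/2}.
\]
The left side is a fixed positive multiple of
$|\partial r(z)f'(0)|^{1/2}$, so this is \eqref{eq:normal}.
\end{proof}

\subsection{The real-analytic case}
\begin{proof}[Proof of Corollary~\ref{cor:analytic}]
Choose $r$ real-analytic near $\partial\Omega$, for instance a multiple of
the signed distance there. By compactness there is $c>0$ with the following
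property. For $z$ within distance $c$ of $\partial\Omega$, we have
$r(z+v)-r(z)=T(v,\bar v)$, where $T(v,v')$ is holomorphic for
$\|v\|,\|v'\|<c$ and bounded independently of $z$. Fix $b\in(0,a]$ so small
that $\|\phi\|\le c/2$ on $\overline\D_b$ for all discs. Then
$T(\phi,\bar\phi)=\delta-g$ on $\overline\D_b$. Thus \eqref{eq:T} holds,
and Steps~2 and~3 give \eqref{eq:normal}. For the remaining centres $z$,
the number $\delta$ is bounded below and \eqref{eq:normal} is trivial. Now
apply Proposition~\ref{prop:criterion}.
\end{proof}

\section{Finite type: the power estimate}\label{sec:power}

\begin{proposition}\label{prop:power}
If every point of $\partial\Omega$ has finite type, then there is an
integer $k\ge1$ such that \eqref{eq:power} holds for all discs.
\end{proposition}

We need three lemmas. The first is the scaling argument of
\cite[Lemma~3.2]{E}, applied to our mean estimate.

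\begin{lemma}\label{lem:jets}
For all $l,m\ge0$ and all discs,
$\bigl|[\zeta^l\bar\zeta^m]g\bigr|\le C_{l,m}\sqrt\delta$.
\end{lemma}

\begin{proof}
Let $Q$ be the Taylor polynomial of $g$ of degree $d=2(l+m)$, and let
$\lambda=a\delta^{1/(d+1)}$. Then $|Q|\le g+C\delta$ on $\D_\lambda$, so
Lemma~\ref{lem:mean} gives
\[
 \Bigl(\int_\D|Q(\lambda\zeta)|^{1/2}\,dA(\zeta)\Bigr)^2\le C\delta .
\]
On the finite-dimensional space of polynomials in $\zeta,\bar\zeta$ of
degree at most $d$, the function $P\mapsto(\int_\D|P|^{1/2}dA)^2$ is
continuous, homogeneous of degree one, and positive away from $0$. It
therefore bounds each coefficient, up to a constant. Hence
$|[\zeta^l\bar\zeta^m]g|\le C\delta\lambda^{-l-m}\le C\sqrt\delta$.
\end{proof}

Let $\RR=\C[[v_1,\dots,v_N]]$. A \emph{formal curve} is an $N$-tuple
$\gamma$ of power series in $\zeta$ without constant terms. The second
lemma is a standard fact of commutative algebra.

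\begin{lemma}\label{lem:curve}
If $J\subset\RR$ is an ideal with $\dim_\C\RR/J=\infty$, then there is a
formal curve $\gamma\ne0$ such that $P\circ\gamma=0$ for all $P\in J$.
\end{lemma}

\begin{proof}
The ring $\RR/J$ is not Artinian, so $J$ lies in a prime other than the
maximal ideal. Let $\mathfrak p$ be maximal among such primes. Then
$\RR/\mathfrak p$ is a complete local domain of Krull dimension one. The
integral closure of a complete Noetherian local domain is finite over it,
and is again a complete Noetherian local domain \cite[Theorem~4.3.4]{HS}.
In our case it is therefore a complete discrete valuation ring, with
coefficient field $\C$; that is, it is $\C[[\zeta]]$. We obtain a local
homomorphism of $\C$-algebras $\RR\to\C[[\zeta]]$ with kernel
$\mathfrak p$. It has the form $P\mapsto P\circ\gamma$, and $\gamma\ne0$
because $\mathfrak p$ is not the maximal ideal.
\end{proof}

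Let $\DD$ be the space of functionals on $\RR$ given by finite sums
\[
 D(P)=\sum_\alpha D^\alpha\,[v^\alpha]P,\qquad D^\alpha\in\C .
\]
The \emph{order} of $D$ is the largest $|\alpha|$ with $D^\alpha\ne0$. We
give $\DD$ the inner product
$\langle D,E\rangle=\sum D^\alpha\overline{E^\alpha}$. Note that $\RR$ is
the full algebraic dual of $\DD$. The rule $(PD)(Q)=D(PQ)$ makes $\DD$ an
$\RR$-module, and multiplication by $P$ does not increase the order. The
Taylor series of $r$ at a point $z$ defines a Hermitian form on $\DD$:
\[
 B_z(D,E)=\sum_{\alpha,\beta}D^\alpha\overline{E^\beta}\,
 \frac{\partial^\alpha\bar\partial^\beta r(z)}{\alpha!\,\beta!}.
\]
A formal curve $\gamma$ defines elements $D_{\gamma,n}\in\DD$, of order at
most $n$, by
\[
 D_{\gamma,n}(P)=[\zeta^n](P\circ\gamma),\qquad\text{that is,}\qquad
 D_{\gamma,n}^\alpha=[\zeta^n]\gamma^\alpha .
\]
Multiplying out power series gives the two identities
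\begin{align}
 PD_{\gamma,n}&=\sum_{l\le n}
 \bigl([\zeta^{n-l}](P\circ\gamma)\bigr)D_{\gamma,l},\label{eq:module}\\
 B_z(D_{\gamma,l},D_{\gamma,m})&=[\zeta^l\bar\zeta^m]\,r(z+\gamma),
 \label{eq:form}
\end{align}
where $r(z+\gamma)$ means substitution into the Taylor series of $r$ at
$z$.

\begin{lemma}\label{lem:isotropic}
Let $p\in\partial\Omega$. If $B_p$ vanishes on $V\times V$ for some
submodule $V\subset\DD$ with $\dim_\C V=\infty$, then $\Delta_1(p)=\infty$.
\end{lemma}

\begin{proof}
The set $J=\{P\in\RR:D(P)=0\text{ for all }D\in V\}$ is an ideal, since $V$
is a submodule. As $\RR$ is the dual of $\DD$, linear algebra shows that
$\RR/J\cong V^*$, and that every $D\in\DD$ which annihilates $J$ lies in
$V$. Thus Lemma~\ref{lem:curve} applies to $J$. For the resulting curve
$\gamma$, all the $D_{\gamma,n}$ annihilate $J$, so they lie in $V$. By
\eqref{eq:form}, $r(p+\gamma)=0$ as a formal series. The truncation of
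$\gamma$ at degree $m\ge\ord_0\gamma$ is then a polynomial curve
$\gamma_m$ with $\ord_0\gamma_m=\ord_0\gamma$ and
$\ord_0r(p+\gamma_m)>m$. Let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:power}]
Suppose that no $k$ works. Then there are discs $f_j$ with
\[
 \delta_j<s_j^{\,j},\qquad\text{where }s_j=\|f_j'(0)\|\le\tfrac12 .
\]
Along a subsequence the centres $z_j$ converge to a point $p$, and
$p\in\partial\Omega$ because $\delta_j\to0$. Put $D_{j,n}=D_{\phi_j,n}$.
For fixed $n$ these functionals are bounded in $j$, by Cauchy's estimates.
By \eqref{eq:form} and Lemma~\ref{lem:jets},
\begin{equation}\label{eq:small}
 |B_{z_j}(D_{j,l},D_{j,m})|\le C_{l,m}\,s_j^{\,j/2}.
\end{equation}

For $|\alpha|=n$ we have $D_{j,n}^\alpha=f_j'(0)^\alpha$, while
$D_{j,0},\dots,D_{j,n-1}$ have order less than $n$. So the distance from
$D_{j,n}$ to their span is at least $(s_j/\sqrt N)^n$. The Gram--Schmidt
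process turns $D_{j,0},D_{j,1},\dots$ into an orthonormal sequence
$E_{j,0},E_{j,1},\dots$, and its $n$th step divides by this distance. By
induction on $n$, the functional $E_{j,n}$ is a linear combination of
$D_{j,0},\dots,D_{j,n}$ with coefficients at most $C_ns_j^{-n(n+1)/2}$ in
modulus. This exponent does not depend on $j$, so \eqref{eq:small} gives,
for fixed $l$ and $m$,
\begin{equation}\label{eq:limit}
 B_{z_j}(E_{j,l},E_{j,m})\longrightarrow0\qquad(j\to\infty).
\end{equation}

The $E_{j,n}$ are unit vectors in the finite-dimensional space of
functionals of order at most $n$. Along a diagonal subsequence we therefore
have $E_{j,n}\to E_n$ for every $n$. The $E_n$ are orthonormal, so their
linear span $V$ is infinite-dimensional. By \eqref{eq:limit}, $B_p$
vanishes on $V\times V$. Finally, for $P\in\RR$, \eqref{eq:module} shows
that
\[
 PE_{j,n}=\sum_{l\le n}\langle PE_{j,n},E_{j,l}\rangle E_{j,l}.
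\]
This identity passes to the limit, so $V$ is a submodule.
Lemma~\ref{lem:isotropic} gives $\Delta_1(p)=\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Apply Propositions~\ref{prop:power}, \ref{prop:normal}
and~\ref{prop:criterion}, in this order.
\end{proof}

\section{A subharmonic function and triangles of discs}\label{sec:triangles}
We turn to Theorem~\ref{thm:example}. The first ingredient vanishes near
the origin, yet on a large disc it stays below $-\Ree\xi$ up to a
logarithmic error.

\begin{lemma}\label{lem:h}
There is a continuous subharmonic function $h$ on $\C$ such that $h=0$ on
$\D_2$, $|h(\xi)|\le3|\xi|$ on $\C$, and
\begin{equation}\label{eq:h}
 h(\xi)\le9\log M-\Ree\xi\qquad\text{whenever }|\xi|\le M,\ M\ge9 .
\end{equation}
\end{lemma}

\begin{proof}
The subharmonic function $\ell(\xi)=9\log|\xi/3|-\Ree\xi$ is negative on
$\D_2$ and positive on the circle $|\xi|=9$. Put $h=\max\{\ell,0\}$ on
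$\D_9$ and $h=\ell$ elsewhere. The two formulas agree near that circle.
Each of them lies between $-|\xi|$ and $3|\xi|$, and satisfies
\eqref{eq:h}, on the region where it is used.
\end{proof}

From now on $n$ is a sufficiently large integer, and
\[
 x_n=10^{-n},\qquad R_n=n^{13},\qquad \delta_n=(n!)^{-10}.
\]
Consider the three affine discs
\[
 \gamma_n^1(\xi)=x_n(\xi,0),\qquad
 \gamma_n^2(\xi)=x_n(1,\xi),\qquad
 \gamma_n^3(\xi)=x_n(\xi,\xi),\qquad |\xi|<R_n,
\]
and let $K_n\subset\B_1$ be the union of their images. The parameter values
$0$ and $1$ give the vertices $(0,0)$, $(x_n,0)$, $(x_n,x_n)$ of a
triangle. Each circuit of this triangle will cost about $3/R_n$ in
Kobayashi distance and will bring us closer to the boundary by $\delta_n$.
Roughly $\delta_{n-1}/\delta_n$ circuits are needed at stage $n$, and $R_n$
is chosen so that the total cost is finite.

\section{The plurisubharmonic function}\label{sec:psh}
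\subsection{One triangle}
\begin{proposition}\label{prop:un}
For all large $n$ there is a smooth plurisubharmonic function $u_n$ on
$\C^2$, vanishing near $0$, such that:
\begin{enumerate}
\item[(a)] $u_n\circ\gamma_n^1=u_n\circ\gamma_n^3=0$ and
$u_n(\gamma_n^2(\xi))\le9\log(2R_n)-\Ree\xi$;
\item[(b)] $u_n=0$ on $K_m$ for $m=n-1$ and for all $m>n$;
\item[(c)] $|u_n|\le n^{17}$ on $\B_3$, and
$\|u_n\|_{C^k(\B_3)}\le C_kn^{17}e^{4kn}$ for every $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in coordinates magnified by $1/x_n$, in which the side $\gamma_m^2$
lies over $s=10^{n-m}$. For $m\ge n-1$ this value belongs to
$S=[0,\frac1{10}]\cup\{1,10\}$. The polynomial $q(s)=\frac23s(s-1)(s-10)$
satisfies
\[
 |q|\le\tfrac23\ \text{ on }S,\qquad
 |q|\ge\tfrac43\ \text{ on the circle }|s-1|=\tfrac12 .
\]
Put
\begin{gather*}
 F(s,t)=t(t-s)\,q(s)^{\lceil\sqrt n\,\rceil},\qquad
 \psi=n^{15}\log\bigl(|F|+n^{-14}|t|\bigr),\\
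 W=\{(s,t):|s-1|<\tfrac12,\ |t|<3n^{14}\}.
\end{gather*}
The function $\psi$ is plurisubharmonic on $\C^2$. The function $h(t/s)$ is
plurisubharmonic near $\overline W$, and $|h(t/s)|\le18n^{14}<n^{15}$ on
$\overline W$. Define
\[
 U=\begin{cases}
 \max\{\psi,h(t/s)\}&\text{in }W,\\
 \max\{\psi,0\}&\text{outside }W.
 \end{cases}
\]

\emph{Step 1: $U$ is continuous and plurisubharmonic.}
We check that the two formulas agree near each point of $\partial W$. If
$|t/s|<2$ at the point, then $h(t/s)=0$ nearby. Otherwise $|t|\ge1$ and
$|t-s|\ge\frac12$. In this case either $|t|=3n^{14}$, or $|s-1|=\frac12$
and $|F|\ge\frac12(\frac43)^{\sqrt n}\ge3$. Either way $\psi>n^{15}$, so
both formulas give $\psi$ nearby.

\emph{Step 2: $\psi$ is very negative near the triangles.}
Let $Y$ be the set of points with $|s|,|t|\le10R_n$ such that $t(t-s)=0$ or
$s\in S$. At a point within distance $e^{-n}$ of $Y$ we have either
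$|t(t-s)|\le CR_ne^{-n}$ or $|q(s)|\le\frac34$. Accordingly,
\[
 |F|\le CR_ne^{-n}(CR_n^3)^{\lceil\sqrt n\,\rceil}
 \qquad\text{or}\qquad
 |F|\le CR_n^2\bigl(\tfrac34\bigr)^{\sqrt n}.
\]
Both bounds tend to $0$, and $n^{-14}|t|\le11/n$. Hence $\psi\le-n^{15}$ at
such a point. There $U$ equals $h(t/s)$ if the point is in $W$, and $0$ if
it is not. On the ball of radius $e^{-n}$ about a point $(s_0,t_0)\in Y$,
Lemma~\ref{lem:h} now gives
\begin{align}
 U&=0&&\text{if }t_0(t_0-s_0)=0\text{ or }s_0\in S\setminus\{1\},
 \label{eq:zero}\\
 U&\le9\log(2R_n)-\Ree(t/s)&&\text{if }s_0=1\text{ and }|t_0|\le R_n .
 \label{eq:majorant}
\end{align}
Indeed, in \eqref{eq:zero} either $|t/s|<2$ on the part of the ball in $W$,
or the ball misses $W$. In \eqref{eq:majorant} the ball lies in $W$, and
$|t/s|\le2R_n$ on it.

\emph{Step 3: smoothing.}
Fix a smooth radial probability density supported in $\B_{1/2}$, and dilate
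it by $e^{-n}$. Let $\widetilde U$ be its convolution with $U$, and put
$u_n(z)=\widetilde U(z/x_n)$. This function is smooth and plurisubharmonic.
The right sides of \eqref{eq:zero} and \eqref{eq:majorant} are
pluriharmonic, so the convolution preserves them. This proves (a) and shows
that $u_n=0$ near $0$. For $m\ge n-1$ we have $10^{n-m}R_m\le10R_n$, so
$x_n^{-1}K_m\subset Y$, and \eqref{eq:zero} gives (b). Finally, on
$\B_{4/x_n}$ we have $\log(|F|+n^{-14}|t|)\le Cn^{3/2}$, and hence
$-n^{15}\le U\le n^{17}$. Each derivative costs a factor $e^n$ from the
convolution and a factor $10^n$ from the dilation. This gives (c).
\end{proof}

\subsection{Summation}
For a large integer $n_0$ put $u=2\sum_{n\ge n_0}\delta_nu_n$.

\begin{proposition}\label{prop:u}
The function $u$ is smooth and plurisubharmonic on $\B_3$, it vanishes to
infinite order at $0$, and $\|u\|_{C^2(\B_3)}\to0$ as $n_0\to\infty$. For
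$n\ge n_0$,
\[
 u\circ\gamma_n^1\le2\delta_n,\qquad u\circ\gamma_n^3\le2\delta_n,\qquad
 u(\gamma_n^2(\xi))\le2\delta_n\bigl(1+9\log(2R_n)-\Ree\xi\bigr).
\]
\end{proposition}

\begin{proof}
Since $\sum_n(n!)^{-10}n^{17}e^{4kn}<\infty$ for every $k$, the series
converges in every $C^k(\B_3)$ by (c). This gives the first sentence. On
$K_n$, all $u_m$ with $m\le n+1$ and $m\ne n$ vanish by (b). For the later
terms, (c) gives
\[
 \sum_{m\ge n+2}\delta_m|u_m|\le\sum_{m\ge n+2}\delta_mm^{17}
 \le2\delta_{n+2}(n+2)^{17}
 =\frac{2(n+2)^7}{(n+1)^{10}}\,\delta_n\le\delta_n .
\]
The three inequalities now follow from (a).
\end{proof}

\section{The incomplete domain}\label{sec:domain}
\begin{proof}[Proof of Theorem~\ref{thm:example}]
Choose $\chi\in C_c^\infty(\B_3)$ equal to $1$ on $\B_2$. Choose a smooth
convex function $\sigma$ on $\R$ with $\sigma=0$ on $(-\infty,1]$,
$\sigma'>0$ on $(1,\infty)$, and $\sigma(9)=\frac12$. Put
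\[
 \rho(z)=\chi(z)u(z)+\sigma(\|z\|^2),\qquad z=(s,t)\in\C^2 .
\]
The last term is plurisubharmonic, and strictly so for $\|z\|>1$. Hence, if
$n_0$ is large, $\rho$ is plurisubharmonic on $\C^2$ and $\rho<1$ on
$\overline\B_3$. Outside $\B_3$ we have $\rho=\sigma(\|z\|^2)$, so
$\{\rho<1\}$ is a ball on whose boundary $d\rho\ne0$. The set
$\Omega=\{|w|^2+\rho<1\}$ is fibred over this ball by discs centred at
$w=0$, so it is a bounded domain. Its boundary is smooth, because at a
boundary point either $w\ne0$ or $d\rho\ne0$. On $\B_1$ we have $\rho=u$.
In particular $(0,0,1)\in\partial\Omega$, and the points $Z(d)=(0,0,1-d)$,
$0<d<1$, lie on the inward normal there.

Let $n$ be large and let $n\delta_n\le d\le\frac12$. Lift the $n$th
triangle to the discs
\[
 \varphi^1=(\gamma_n^1,\,1-d),\qquad
 \varphi^2=(\gamma_n^2,\,1-d+\delta_n\xi),\qquad
 \varphi^3=(\gamma_n^3,\,1-d+\delta_n),
\]
defined for $|\xi|<R_n$. We claim that they lie in $\Omega$. On $\varphi^1$
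and $\varphi^3$, Proposition~\ref{prop:u} gives
$|w|^2+\rho\le1-d+3\delta_n<1$. On $\varphi^2$,
\[
 |w|^2=1-2d+2\delta_n\Ree\xi+|d-\delta_n\xi|^2
 \le1-d+2\delta_n\Ree\xi+2\delta_n^2R_n^2 .
\]
When we add the bound for $\rho$ from Proposition~\ref{prop:u}, the terms
in $\Ree\xi$ cancel. What remains is $|w|^2+\rho\le1-d+C\delta_n\log n<1$,
which proves the claim.

The three discs form a chain:
\[
 \varphi^1(0)=Z(d),\quad \varphi^1(1)=\varphi^2(0),\quad
 \varphi^2(1)=\varphi^3(1),\quad \varphi^3(0)=Z(d-\delta_n).
\]
Therefore
\[
 k_\Omega\bigl(Z(d),Z(d-\delta_n)\bigr)\le3\operatorname{arctanh}(1/R_n).
\]
Put $d_n=n\delta_n$, so that $d_{n-1}=(n-1)n^{10}\delta_n$. Applying the
last inequality with $d=j\delta_n$ for each integer $j$ with
$n<j\le(n-1)n^{10}$, we obtain
\[
 k_\Omega\bigl(Z(d_{n-1}),Z(d_n)\bigr)
 \le3n^{11}\operatorname{arctanh}(n^{-13})\le Cn^{-2}.
\]
So the sequence $Z(d_n)$ is Cauchy for $k_\Omega$, and also for
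$c_\Omega\le k_\Omega$. It tends to $(0,0,1)$ along the inward normal. On a
bounded domain both distances dominate a positive multiple of the Euclidean
distance, so the sequence has no limit in $\Omega$ for either of them.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} E.~Bedford and J.~E.~Forn\ae ss, \emph{A construction of peak
functions on weakly pseudoconvex domains}, Ann. of Math. (2) \textbf{107}
(1978), 555--568.

\bibitem{Cho} S.~Cho, \emph{A lower bound on the Kobayashi metric near a
point of finite type in $\C^n$}, J. Geom. Anal. \textbf{2} (1992),
317--325.

\bibitem{DAngelo} J.~P.~D'Angelo, \emph{Real hypersurfaces, orders of
contact, and applications}, Ann. of Math. (2) \textbf{115} (1982),
615--637.

\bibitem{DF77} K.~Diederich and J.~E.~Forn\ae ss, \emph{Pseudoconvex
domains: bounded strictly plurisubharmonic exhaustion functions}, Invent.
Math. \textbf{39} (1977), 129--141.

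\bibitem{DF79} K.~Diederich and J.~E.~Forn\ae ss, \emph{Proper holomorphic
maps onto pseudoconvex domains with real-analytic boundary}, Ann. of Math.
(2) \textbf{110} (1979), 575--592.

\bibitem{E} A.~Edigarian, \emph{Kobayashi completeness of pseudoconvex
domains: finite type and a smooth counterexample}, arXiv:2610.28833 (2026).

\bibitem{FL} J.~E.~Forn\ae ss and L.~Lee, \emph{Asymptotic behavior of the
Kobayashi metric in the normal direction}, Math. Z. \textbf{261} (2009),
399--408.

\bibitem{FLZ} J.~E.~Forn\ae ss, L.~Lee and Y.~Zhang, \emph{Infinite type
germs of smooth hypersurfaces in $\C^n$}, arXiv:0911.2275 (2009).

\bibitem{Fu} S.~Fu, \emph{The Kobayashi metric in the normal direction and
the mapping problem}, arXiv:0810.1063 (2008).

\bibitem{Graham} I.~Graham, \emph{Boundary behavior of the Carath\'eodory
and Kobayashi metrics on strongly pseudoconvex domains in $\C^n$ with
smooth boundary}, Trans. Amer. Math. Soc. \textbf{207} (1975), 219--240.

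\bibitem{HS} C.~Huneke and I.~Swanson, \emph{Integral Closure of Ideals,
Rings, and Modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge
University Press, 2006.

\bibitem{Krantz} S.~G.~Krantz, \emph{The boundary behavior of the Kobayashi
metric}, Rocky Mountain J. Math. \textbf{22} (1992), 227--233.

\bibitem{Macaulay} F.~S.~Macaulay, \emph{The Algebraic Theory of Modular
Systems}, Cambridge University Press, 1916.
\end{thebibliography}
\end{document}
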